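\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[One-parameter subgroups and automorphisms of log pairs]
{One-parameter subgroups and the dimension of automorphism groups of log pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be an $n$-dimensional projective $\bQ$-factorial dlt pair with $D$ reduced and $K_X+D$ pseudo-effective. Fei Hu proved that every connected algebraic subgroup of $\Aut(X,D)$ is semi-abelian of dimension at most $\min\{n-\kappa(X,K_X+D),n\}$, and described the case of dimension $n$. We give a short proof, based on one degree estimate for the orbits of $\bG_a$ and $\bG_m$. For open surfaces with $\bar\kappa=0$ and $\bar p_g=1$, we obtain the Iitaka--Hu bound by the logarithmic irregularity by contracting vector fields with a $2$-form. We show that the extension of this bound to $\bar p_g=0$ is false, and we correct it.
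\end{abstract}

\subjclass[2020]{14J50, 14L10, 14L30}
\keywords{automorphism group, semi-abelian variety, log pair, logarithmic Kodaira dimension}

\maketitle

\section{Introduction}

\noindent
All varieties are irreducible and defined over $\bC$. By a {\it pair} $(X,D)$ we mean a normal projective variety $X$ with a reduced effective divisor $D$, possibly zero, such that $K_X+D$ is $\bQ$-Cartier. The terms {\it log canonical} and {\it dlt} are used as in \cite{KM98}. A $\bQ$-Cartier divisor is {\it pseudo-effective} if its numerical class is a limit of classes of effective $\bQ$-Cartier $\bQ$-divisors. We write $\Aut(X,D)$ for the group of automorphisms of $X$ mapping $D$ onto itself, $\kappa$ for the Iitaka dimension, and $q(X)\coloneqq h^1(X,\cO_X)$. The pair is {\it log smooth} if $X$ is smooth and $D$ has simple normal crossings. In that case the logarithmic invariants of $V\coloneqq X\setminus D$ are
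\[
\bar q(V)\coloneqq h^0(X,\Omega^1_X(\log D)),\quad
\bar p_g(V)\coloneqq h^0(X,K_X+D),\quad
\bar\kappa(V)\coloneqq\kappa(X,K_X+D).
\]

Chevalley's theorem presents a connected algebraic group $G$ as an extension of an abelian variety $A_G$ by a connected affine group $G_{\rm aff}$. One calls $G$ {\it semi-abelian} when $G_{\rm aff}$ is a torus $T_G$:
\begin{equation}\label{eq_semi}
1\longrightarrow T_G\longrightarrow G\longrightarrow A_G\longrightarrow 1.
\end{equation}
Semi-abelian groups are commutative \cite[Proposition 3.1.1]{BSU13}.

Our purpose is to give a simpler proof of the main theorem of Hu \cite[Theorem 1.1]{Hu18}. Its closest predecessors are Iitaka's work on group actions when $\bar\kappa\ge0$ \cite{Iitaka77}, and the theorem of Brion and Zhang on actions with an open orbit \cite[Theorem 1.1]{BZ17}.

\begin{thm}[Hu]\label{ThmA}
Let $(X,D)$ be a $\bQ$-factorial dlt pair of dimension $n$ with $K_X+D$ pseudo-effective, and put $\kappa\coloneqq\kappa(X,K_X+D)$. Every connected algebraic subgroup $G$ of $\Aut(X,D)$ has the following properties.
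\begin{enumerate}[{\em (1)}]
\item $G$ is semi-abelian, and $\dim G\le\min\{n-\kappa,n\}$.
\item If $\dim G=n$, then $X$ is a $G$-equivariant compactification of $G$, and $K_X+D\sim0$.
\item Assume $\kappa\ge0$. In the notation of \eqref{eq_semi}:
\begin{enumerate}[{\em (a)}]
\item $\dim G\le n$, and equality forces $\kappa=0$ and $\dim A_G=q(X)$;
\item $\dim T_G\le n$, and equality forces $\kappa=0$ and $\dim A_G=q(X)=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

The only earlier proof we know of is the one in \cite{Hu18}. It passes to an equivariant resolution and excludes $\bG_a$ by quoting an estimate for covering families of rational curves. It bounds $\dim G$ using Demazure's theorem on torus actions, the affineness of stabilizers, Rosenlicht's quotient and the easy addition formula. It takes (2) from the Brion--Zhang theorem. It derives (3) from Kawamata's theorem on quasi-Albanese maps \cite[Theorem 28]{Kawamata81} and the Nishi--Matsumura theorem.

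We prove the estimate for rational curves directly in the case needed, and dispense with all the other results in this list. The point is to use the estimate twice: for $\bG_a$ it shows that $G$ is semi-abelian, and for $\bG_m$ it shows that the log pluricanonical maps contract the $G$-orbits. The bound is then a count of fibre dimensions. For (3) it is enough that \eqref{eq_semi} has a rational section. Besides basic facts on algebraic groups and divisors, we use only ordinary log resolution, Hilbert's Theorem 90, and the rationality of dlt singularities.

Several of the ingredients are known. The estimate is a case of a lemma of Keel and McKernan \cite[Lemma 5.11]{KeMc99}; see also \cite[Lemma 2.1]{BZ17}. Its use against $\bG_a$ follows \cite{BZ17,Hu18}. Studying a connected group through its action on pluricanonical systems is classical when $D=0$ (cf.~\cite{Matsumura63}). Lemma \ref{lemma_free} adapts the countability remark after \cite[Lemma 2.2]{Hu18}, which refers to \cite{Iitaka77}. The wedge product used for (2) appears, for log smooth pairs, in \cite[\S3.1]{BZ17}.

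We turn to log smooth surface pairs with $\bar\kappa(V)=0$. The second result of Hu \cite[Theorem 1.2]{Hu18}, which extends \cite[Theorem 5]{Iitaka79}, asserts that $\dim G\le\bar q(V)$, and that $\dim G\le q(X)$ if $\bar p_g(V)=0$. {\it Both inequalities can fail when $\bar p_g(V)=0$.} We prove them outside one exceptional case, and give a counterexample in that case.

\begin{thm}\label{ThmB}
Let $(X,D)$ be a log smooth surface pair such that $V\coloneqq X\setminus D$ has $\bar\kappa(V)=0$. Every connected algebraic subgroup $G$ of $\Aut(X,D)$ is semi-abelian, and the following hold.
\begin{enumerate}[{\em (1)}]
\item If $\bar p_g(V)=1$, then $\dim G\le\bar q(V)$.
\item If $\bar p_g(V)=0$, then $\dim G\le1$. Moreover $\dim G\le q(X)\le\bar q(V)$, unless $X$ is rational and $G\simeq\bG_m$.
\item The exception in {\em (2)} occurs for a pair with $q(X)=\bar q(V)=0$.
\end{enumerate}
\end{thm}

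\begin{rmk}
Hu proves (1) by using the classification of projective surfaces, Kawamata's addition formula and abundance to reach the case $K_X+D\sim0$. There he identifies logarithmic vector fields with logarithmic $1$-forms \cite[Lemma 3.10]{Hu18}. We observe that the same map remains injective when the $2$-form has zeros, so no reduction is needed.
\end{rmk}

\section{Proof of Theorem \ref{ThmA}}

We begin with the degree estimate. Write $\bG_a=\bP^1\setminus\{\infty\}$ and $\bG_m=\bP^1\setminus\{0,\infty\}$.

\begin{lemma}\label{lemma_degree}
Let $(X,D)$ be a log canonical pair of dimension $n$, and let $H=\bP^1\setminus\Sigma$ be an algebraic subgroup $\bG_a$ or $\bG_m$ of $\Aut(X,D)$. Then there is a smooth locally closed subvariety $S\subset X$ of dimension $n-1$ such that the action map $H\times S\to X$ extends to a dominant morphism $f\colon\bP^1\times S\to X$, and the maps $f_s\coloneqq f(-,s)$ satisfy
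\[
\deg f_s^*(K_X+D)\le\#\Sigma-2\qquad\text{for all }s\in S.
\]
\end{lemma}

\begin{proof}
The open set $U\coloneqq X_{\rm reg}\setminus D$ is $H$-stable. Choose $x\in U$ at which the vector field generating the action is non-zero, and a smooth locally closed hypersurface $S\subset U$ through $x$, transversal to that field at $x$. The action map $H\times S\to U$ is \'etale at $(e,x)$. Hence it is dominant, and it stays so when $S$ is replaced by a dense open subset.

Let $\pi\colon Y\to X$ be a log resolution that is an isomorphism over $U$, with $B\coloneqq Y\setminus U$ a reduced simple normal crossing divisor. We do not need $H$ to act on $Y$. Since $(X,D)$ is log canonical,
\[
K_Y+B=\pi^*(K_X+D)+E\quad\text{with }E\ge0.
\]
The action map defines a rational map $g\colon\bP^1\times S\dashrightarrow Y$. Its indeterminacy locus has codimension at least $2$, so it does not dominate $S$. After shrinking $S$, the map $g$ is a morphism. Put $f\coloneqq\pi\circ g$.

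As $g(H\times S)\subset U$, a local equation of a component of $B$ pulls back to a unit times a power of a local equation of $\Sigma\times S$. So pull-back of forms gives a map of line bundles
\[
g^*\Omega^n_Y(\log B)\longrightarrow\Omega^n_{\bP^1\times S}(\log(\Sigma\times S)),
\]
which is non-zero because $g$ is generically \'etale. If $R\ge0$ is its divisor of zeros, then
\[
K_{\bP^1\times S}+\Sigma\times S\sim_{\bQ}f^*(K_X+D)+g^*E+R.
\]
Shrink $S$ so that no curve $\bP^1\times\{s\}$ lies in the support of $g^*E+R$, and take degrees on these curves.
\end{proof}

The two cases of Lemma \ref{lemma_degree} give the two halves of the next lemma.

\begin{lemma}\label{lemma_invariant}
Let $(X,D)$ be a log canonical pair with $K_X+D$ pseudo-effective, and let $G$ be a connected algebraic subgroup of $\Aut(X,D)$. Then $G$ is semi-abelian. Moreover, if $m>0$ is such that $m(K_X+D)$ is Cartier and $W\coloneqq H^0(X,m(K_X+D))\ne0$, then the rational map defined by $W$ is $G$-invariant.
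\end{lemma}

\begin{proof}
Suppose that $G$ contains $H\simeq\bG_a$. The cycles $(f_s)_*[\bP^1]$ of Lemma \ref{lemma_degree} are numerically equivalent, and no divisor contains all of them. So they have non-negative degree on effective $\bQ$-Cartier divisors, and hence on $K_X+D$. But the lemma bounds this degree by $-1$. Thus $G$ contains no $\bG_a$. A connected affine group containing no $\bG_a$ is a torus, so $G$ is semi-abelian.

Now let $H\simeq\bG_m$ be a subgroup of $T_G$, and let $\sigma,\tau\in W$ be non-zero. By Lemma \ref{lemma_degree}, for general $s$ the pull-backs $f_s^*\sigma$ and $f_s^*\tau$ are non-zero sections of a line bundle of degree $\le0$ on $\bP^1$. They are therefore proportional, that is, $(\sigma/\tau)(h\cdot s)$ does not depend on $h\in H$. Since $H\times S\to X$ is dominant, $\sigma/\tau$ is $H$-invariant. Such subgroups $H$ generate $T_G$, so $\sigma/\tau$ is $T_G$-invariant.

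The group $G$ acts algebraically on $W$ through its action on pluricanonical forms. Taking for $\tau$ an eigenvector of $T_G$, we see that $T_G$ acts on $W$ by scalars. Hence $G\to\PGL(W)$ factors through $A_G$. It is then trivial, because $A_G$ is complete and connected while $\PGL(W)$ is affine.
\end{proof}

It remains to know the dimension of the orbits.

\begin{lemma}\label{lemma_free}
If a semi-abelian variety $G$ acts faithfully on a variety $X$, then the points with trivial stabilizer are dense in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq_semi}, $G$ has only finitely many elements of each finite order. Every closed subgroup $\Gamma\ne1$ contains a non-trivial torsion element: this is true in tori and in abelian varieties, and either $\Gamma\cap T_G\ne1$ or $\Gamma$ embeds in $A_G$. So a point with non-trivial stabilizer lies in the fixed locus of one of the countably many non-trivial torsion elements. These loci are proper closed subsets. As $\bC$ is uncountable, they cannot cover a non-empty open subset of $X$.
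\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
(1) The group $G$ is semi-abelian by Lemma \ref{lemma_invariant}. It has a free orbit by Lemma \ref{lemma_free}, so $\dim G\le n$. If $\kappa\ge0$, choose $m>0$ such that $m(K_X+D)$ is Cartier and defines a rational map $\Phi$ with $\kappa$-dimensional image. On some dense open set $X_0$, the map $\Phi$ is a morphism whose non-empty fibres have dimension $n-\kappa$. Take $x\in X_0$ with trivial stabilizer. Then $(G\cdot x)\cap X_0$ has dimension $\dim G$, and it lies in one fibre by Lemma \ref{lemma_invariant}. Hence $\dim G\le n-\kappa$.

(2) If $\dim G=n$, a free orbit is open in $X$ and equivariantly isomorphic to $G$. This is the first claim. Let $\xi_1,\dots,\xi_n$ be the vector fields on $X_{\rm reg}$ given by a basis of $\Lie(G)$. The anticanonical section $\xi_1\wedge\dots\wedge\xi_n$ vanishes exactly at the points whose orbit has dimension less than $n$. So it is non-zero, and it vanishes along the $G$-stable divisor $D$. As $X$ is normal, we get $-K_X\sim D+N$ with $N\ge0$. For an ample divisor $M$, pseudo-effectivity gives
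\[
0\le(K_X+D)\cdot M^{n-1}=-N\cdot M^{n-1}.
\]
Therefore $N=0$ and $K_X+D\sim0$.

(3) By (1), $\dim T_G\le\dim G\le n$. Suppose that $\dim G=n$. By (2), $\kappa=0$ and $X$ is birational to $G$. By Hilbert's Theorem 90, the $T_G$-torsor $G\to A_G$ is trivial over the generic point. So a resolution $Y$ of $X$ is birational to $A_G\times\bP^d$, where $d\coloneqq\dim T_G$. The variety underlying a dlt pair has rational singularities \cite[Theorem 5.22]{KM98}, and $q$ is a birational invariant of smooth projective varieties. Thus
\[
q(X)=q(Y)=q(A_G\times\bP^d)=\dim A_G,
\]
which proves (a). If $\dim T_G=n$, then $\dim G=n$ and $A_G=0$, so (b) follows from (a).
\end{proof}

\begin{rmk}
The proof does not use $\bQ$-factoriality, and it gives (1) and (2) for log canonical pairs. The dlt condition enters only through the equality $q(X)=q(Y)$.
\end{rmk}

\section{Proof of Theorem \ref{ThmB}}

Since $\bar\kappa(V)=0$, the divisor $K_X+D$ is pseudo-effective and $\bar p_g(V)\le1$. By Theorem \ref{ThmA}, $G$ is semi-abelian of dimension at most $2$.

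\subsection{Logarithmic Iitaka surfaces}

This is the case $\bar p_g(V)=1$.

\begin{proof}[Proof of Theorem \ref{ThmB}\,(1)]
Let $\Theta_X(-\log D)$ be the sheaf of vector fields tangent to $D$, which is dual to $\Omega^1_X(\log D)$. Choose $0\ne\omega\in H^0(X,\Omega^2_X(\log D))$ and consider
\[
\Lie(G)\longrightarrow H^0(X,\Theta_X(-\log D))
\xrightarrow{\ \xi\,\mapsto\,\omega(\xi,-)\ }H^0(X,\Omega^1_X(\log D)).
\]
The first map is injective because $G$ acts faithfully. The second is injective because a non-zero $2$-form on a surface is non-degenerate on a dense open set.
\end{proof}

\subsection{Surfaces with \texorpdfstring{$\bar p_g=0$}{vanishing logarithmic genus}}

We first isolate the exceptional case.

\begin{proof}[Proof of Theorem \ref{ThmB}\,(2)]
Here $K_X+D\not\sim0$, so $\dim G\le1$ by Theorem \ref{ThmA}\,(2). Also $q(X)=h^0(X,\Omega_X^1)\le\bar q(V)$. Suppose that $\dim G>q(X)$, that is, $\dim G=1$ and $q(X)=0$. Then $\Pic^0(X)=0$, so the connected group $G$ preserves a very ample complete linear system and embeds in a projective linear group. Being affine and semi-abelian, $G$ is isomorphic to $\bG_m$. By Lemma \ref{lemma_degree}, $X$ is uniruled, so $h^0(X,2K_X)=0$. Together with $q(X)=0$, this makes $X$ rational by Castelnuovo's criterion.
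\end{proof}

The surface used for (3) is of a familiar kind, and we claim no novelty for its construction. See \cite{OW77} for $\bG_m$-surfaces, and \cite{Kojima11} for open rational surfaces with $\bar\kappa=\bar p_g=0$.

\begin{proof}[Proof of Theorem \ref{ThmB}\,(3)]
Let $\bG_m$ act on the second factor of $P\coloneqq\bP^1\times\bP^1$ by multiplication. Put $C_0\coloneqq\bP^1\times\{0\}$ and $C_\infty\coloneqq\bP^1\times\{\infty\}$. Let $F$ be the class of a fibre of the first projection, and let $F_1,\dots,F_4$ be distinct fibres. The divisor $\Delta\coloneqq C_0+C_\infty+\sum F_i$ satisfies $K_P+\Delta\sim2F$.

For each $i$, blow up $C_0\cap F_i$, and then blow up the point where the new exceptional curve meets the strict transform of $F_i$. Call the result $\mu\colon X\to P$. On $X$, let $A_i$ be the strict transform of the first exceptional curve, $B_i$ that of $F_i$, and $E_i$ the second exceptional curve. We keep the names $C_0,C_\infty$ for the strict transforms of these curves. Then
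\[
\mu^*F_i=A_i+2E_i+B_i,\qquad A_i^2=B_i^2=-2,\qquad C_0^2=-4,\qquad C_\infty^2=0.
\]
Set
\[
N\coloneqq\sum_{i=1}^4(A_i+B_i),\qquad D\coloneqq C_0+C_\infty+N,\qquad V\coloneqq X\setminus D.
\]
The curve $C_0$ meets each $A_i$ transversally at one point, and $C_\infty$ meets each $B_i$ in the same way. No other components of $D$ meet, so $(X,D)$ is log smooth. All centres of the blowups are fixed points, so $\bG_m\le\Aut(X,D)$. Since $X$ is rational, $q(X)=0$.

Every centre is a node of the reduced total transform of $\Delta$. Hence
\[
K_X+D+\sum E_i=\mu^*(K_P+\Delta)\sim2\mu^*F,
\]
and therefore
\[
2(K_X+D)\sim\sum(\mu^*F_i-2E_i)=N.
\]
As $N$ is a disjoint union of $(-2)$-curves, $|kN|=\{kN\}$ for all $k\ge1$. Thus $\bar\kappa(V)=0$. A member $M$ of $|K_X+D|$ would satisfy $2M=N$, which is impossible because $N$ is reduced and non-zero. Thus $\bar p_g(V)=0$.

Finally, the ten $\bQ$-divisors
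\[
A_1,\dots,A_4,\quad B_1,\dots,B_4,\quad C_0+\tfrac12\sum A_i,\quad C_\infty+\tfrac12\sum B_i
\]
are pairwise orthogonal. The first nine have square $-2$ and the last has square $2$. So the ten components $D_j$ of $D$ have linearly independent classes in $H^1(X,\Omega^1_X)$. The connecting map of the residue sequence
\[
0\longrightarrow\Omega^1_X\longrightarrow\Omega^1_X(\log D)\longrightarrow\bigoplus_j\cO_{D_j}\longrightarrow0
\]
sends $1\in H^0(\cO_{D_j})$ to a non-zero multiple of the class of $D_j$, so it is injective. We conclude that $\bar q(V)=h^0(X,\Omega^1_X)=0$.
\end{proof}

\begin{rmk}
This pair contradicts \cite[Theorem 1.2 and Corollary 1.4]{Hu18}. The discrepancy comes from \cite[Lemma 3.3]{Hu18}, which is applied in the proof of \cite[Lemma 3.12]{Hu18} to conclude that $\bar q$ is preserved by point blowups even when exceptional curves are left out of the boundary. This can fail when the centre lies on the boundary. Above, $\bar q(P\setminus\Delta)=4$, while leaving out $E_1,\dots,E_4$ gives $\bar q(V)=0$. Hu's proofs of Theorem \ref{ThmA} and of Theorem \ref{ThmB}\,(1) do not rely on this case of his lemma.
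\end{rmk}

\begin{thebibliography}{99}

\bibitem{BSU13}
M.~Brion, P.~Samuel and V.~Uma, {\it Lectures on the structure of algebraic groups and geometric applications}, CMI Lecture Series in Mathematics 1, Hindustan Book Agency, New Delhi, 2013.

\bibitem{BZ17}
M.~Brion and D.-Q.~Zhang, {\it Log Kodaira dimension of homogeneous varieties}, in: Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. 75, Math. Soc. Japan, Tokyo, 2017, 1--6; arXiv:1511.01274.

\bibitem{Hu18}
F.~Hu, {\it The dimension of automorphism groups of algebraic varieties with pseudo-effective log canonical divisors}, Proc. Amer. Math. Soc. {\bf 146} (2018), 1879--1893. Statements are cited from arXiv:1611.00875.

\bibitem{Iitaka77}
S.~Iitaka, {\it On logarithmic Kodaira dimension of algebraic varieties}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 175--189.

\bibitem{Iitaka79}
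S.~Iitaka, {\it On logarithmic $K3$ surfaces}, Osaka J. Math. {\bf 16} (1979), 675--705.

\bibitem{Kawamata81}
Y.~Kawamata, {\it Characterization of abelian varieties}, Compositio Math. {\bf 43} (1981), 253--276.

\bibitem{KeMc99}
S.~Keel and J.~McKernan, {\it Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. {\bf 140} (1999), no.~669.

\bibitem{Kojima11}
H.~Kojima, {\it Open algebraic surfaces with $\bar\kappa=\bar p_g=0$ and $\bar P_2>0$}, Osaka J. Math. {\bf 48} (2011), 1063--1084.

\bibitem{KM98}
J.~Koll\'ar and S.~Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{Matsumura63}
H.~Matsumura, {\it On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) {\bf 34} (1963), 151--155.

\bibitem{OW77}
P.~Orlik and P.~Wagreich, {\it Algebraic surfaces with $k^*$-action}, Acta Math. {\bf 138} (1977), 43--81.

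\end{thebibliography}

\end{document}
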